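\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title[Uniform estimates of ground states]
{Uniform two-sided estimates of ground states for non-local Schr\"odinger operators with potential wells}
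\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided estimates, valid on all of $\R^d$, for the ground state of a non-local Schr\"odinger operator
with a potential well. The constants depend only on the dimension and on the shape of the well. The kinetic term
can be any unbounded isotropic unimodal L\'evy operator, and the well any John domain. For relativistic operators
with a spherical well the estimates are explicit and uniform in the mass, the fractional power, the radius and the
depth. This improves a theorem of Ascione and L\H orinczi, whose constants depend on all these parameters and, as
we show, necessarily diverge with the depth. As applications we find the order of convergence of the ground state
energy in a deep well in the massless case, and the blow-up rate of the moments of the position at the critical
coupling.

\medskip
\noindent
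2020 {\it MS Classification}: Primary 47D08, 60G51; Secondary 35R11, 81Q10
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we determine the ground state of a non-local Schr\"odinger operator with a potential well, at every
point of space, up to a factor which depends only on the dimension and on the shape of the well. Our main example is
the relativistic operator
\begin{equation*}
H_{m,\alpha}=(-\Delta+m^{2/\alpha})^{\alpha/2}-m-v\one_\cK, \qquad 0<\alpha<2,\ m\ge0,\ v>0,
\end{equation*}
on $L^2(\R^d)$, with ground state $\varphi_0$ at the eigenvalue $\lambda_0<0$.

The decay of $\varphi_0$ at infinity, for fixed parameters, has been studied by Carmona, Masters and Simon
\cite{CMS}, Kaleta and L\H orinczi \cite{KL}, and Kaleta, Schilling and Sztonyk \cite{KSS}; related resolvent bounds
are in \cite{AIL}. The behaviour in and near the well was taken up by Ascione and L\H orinczi. For a ball
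$\cK=\cB_a$, using the radial monotonicity established in \cite{AL2}, they proved in \cite[Th.~5.1]{AL} that
\begin{equation}\label{ALest}
\varphi_0(x)\asymp\varphi_0(\ba)
\begin{cases}
\E^x[e^{(v-|\lambda_0|)\tau_a}] & \text{if } |x|\le a\\
\E^x[e^{-|\lambda_0|T_a}] & \text{if } |x|\ge a.
\end{cases}
\end{equation}
Here $\ba=(a,0,\dots,0)$, and $\tau_a$, $T_a$ are the exit and entrance times of $\cB_a$ for the underlying process.
The constants in \eqref{ALest} depend on $d,m,\alpha,a,v$ and $\lambda_0$. Since any two positive continuous
functions are comparable on a compact set, it is this dependence that decides how much a local estimate says. For
the infinitely deep well, that is, for the Dirichlet problem, bounds uniform in the radius are known under scaling
conditions on the symbol \cite{BGR14}. We know of no matching bounds which are uniform in the depth.

Our goal is to remove the dependence on all parameters except $d$. This cannot be done by tracking the constants in
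\eqref{ALest}, because both of its lines become inaccurate as $v\to\infty$ (Proposition \ref{prop:deep}). We
therefore use a different representation. By the Birman--Schwinger principle, the restriction of $\varphi_0$ to the
well is the principal eigenfunction of a random walk killed outside $\cK$, whose step density is proportional to the
resolvent kernel $G$ of the kinetic term at $\lambda_0$. All parameters are now hidden in $G$, and the only property
of $G$ that we use is that it is radial and non-increasing. The long steps of the walk may cause almost all of the
killing, but they turn out to have a bounded effect on the shape of the eigenfunction. We delete them and normalize
the variance, which gives a compound Poisson process $(Z_t)_{t\ge0}$. This leads to the following results.

\begin{trivlist}
\item[\,(1)] \emph{Uniform probabilistic representation.}
Let the kinetic term be any unbounded isotropic unimodal L\'evy operator, with no scaling condition, and let $\cK$ be
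a John domain, for instance a bounded convex or Lipschitz domain. Theorem \ref{th:main} gives
\begin{equation*}
\varphi_0(x)\asymp\|\varphi_0\|_\infty\,\bP^x(Z_t\in\cK\text{ for all }t\le1),\qquad x\in\cK,
\end{equation*}
together with two-sided bounds outside the well and on $\|\varphi_0\|_\infty$. The constants depend only on $d$ and
on the John constant. Unimodality cannot be dropped (Remark \ref{rem:unimodal}).

\smallskip
\item[\,(2)] \emph{Explicit profiles.}
Let the kinetic term be $\Phi(-\Delta)$ with a complete Bernstein function $\Phi$, which covers $H_{m,\alpha}$, and
let $\cK=\cB_a$. Theorem \ref{th:CBF} gives the following, with constants \emph{depending only on $d$}.
\begin{enumerate}
\item[(i)] \emph{Inside the well.} If $b$ is the principal Dirichlet eigenvalue of $-\Delta$ in $\cB_a$, then
\begin{equation*}
\frac{\varphi_0(x)}{\varphi_0(\ba)}\asymp
\Big(1-\frac{v}{|\lambda_0|+\Phi\big(b+(a-|x|)^{-2}\big)}\Big)^{-1/2}.
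\end{equation*}
The same formula, with the distance to the boundary in place of $a-|x|$, holds in $C^{1,1}$ wells, the constants
then depending also on the shape.
\item[(ii)] \emph{Outside the well.} The ratio $\varphi_0(x)/\varphi_0(\ba)$ is comparable to a one-dimensional
integral, which is explicit for $H_{m,\alpha}$. Theorem \ref{th:rel} evaluates it in closed form for all $m,a,v$ and
$x$. In this last step the constants are allowed to depend on $\alpha$ as well.
\end{enumerate}

\smallskip
\item[\,(3)] \emph{Deep and shallow wells.}
For $m=0$ we find the order at which $v+\lambda_0$ approaches the Dirichlet eigenvalue as $v\to\infty$
(Proposition \ref{prop:deep}). For all $m\ge0$ we find the blow-up rate of the moments of the position as $v$
decreases to a positive critical coupling (Proposition \ref{prop:moments}). This answers the question raised in
\cite[Rem.~5.5]{AL}.
\end{trivlist}

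Section 2 introduces the operators and the wells. Section 3 contains the exit time estimates for $Z$. In Section 4
we relate the ground state to this process, and in Section 5 we prove the main results and their applications.

\section{Preliminaries}
\subsection{The operators and the related random processes}
We write $\cB_r(x)$ for the open ball of radius $r$ centred at $x$, and $\cB_r=\cB_r(0)$. A function $u\ge0$ on
$\R^d$ is \emph{unimodal} if it is radial and radially non-increasing. Convolutions of unimodal functions are
unimodal, and every unimodal $u$ satisfies
\begin{equation}\label{doubling}
\int_{\cB_{tr}}u\le t^d\int_{\cB_r}u,\qquad t\ge1.
\end{equation}
The kinetic term $L$ is the Fourier multiplier with symbol
\begin{equation}\label{psi}
\psi(\xi)=\varsigma|\xi|^2+\int_{\R^d}(1-\cos\xi\cdot y)\,j(y)\,dy,
\end{equation}
where $\varsigma\ge0$, $j$ is unimodal, $\int(1\wedge|y|^2)j(y)dy<\infty$, and $\psi$ is unbounded. The L\'evy
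process $(X_t)_{t\ge0}$ generated by $-L$ has unimodal transition densities $p_t$ \cite{W}. Hence for $\lambda>0$
the kernel $G_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$ of $(L+\lambda)^{-1}$ is unimodal, integrable and strictly
positive.

This class contains $L=\Phi(-\Delta)$ for every unbounded complete Bernstein function $\Phi$ with $\Phi(0)=0$. The
reciprocal of a non-zero complete Bernstein function is a Stieltjes function \cite[Th.~7.3]{SSV}. Thus there is a
measure $\Sigma_\lambda$ on $(0,\infty)$ such that
\begin{equation}\label{stieltjes}
\frac1{\lambda+\Phi(z)}=\int\frac{\Sigma_\lambda(ds)}{z+s},\qquad G_\lambda=\int Y_s\,\Sigma_\lambda(ds),
\end{equation}
where $Y_s(x)=(2\pi)^{-d/2}(\sqrt s/|x|)^{d/2-1}K_{d/2-1}(\sqrt s|x|)$ is the kernel of $(s-\Delta)^{-1}$. By the
asymptotics of the modified Bessel function $K_{d/2-1}$, with constants depending on $d$,
\begin{equation}\label{yukawa}
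Y_s(x)\asymp
\begin{cases}
|x|^{(1-d)/2}s^{(d-3)/4}e^{-\sqrt s|x|} & \text{if } \sqrt s|x|\ge1\\
s^{-1/2},\quad \log\big(2+\frac1{\sqrt s|x|}\big),\quad |x|^{2-d} & \text{if } \sqrt s|x|\le1
\text{ and } d=1,\ d=2,\ d\ge3, \text{ respectively}.
\end{cases}
\end{equation}
The relativistic operators correspond to $\Phi_{m,\alpha}(z)=(z+M^2)^\beta-m$, where $\beta=\alpha/2$ and
$M=m^{1/\alpha}$. The function $w\mapsto(w^\beta+\lambda-m)^{-1}$ on $\mathbb C\setminus(-\infty,0]$ has a pole only
if $\lambda<m$, namely at $(m-\lambda)^{1/\beta}$. Cauchy's formula on a keyhole contour gives, for $F\ge0$,
\begin{equation}\label{Sigma}
\int F\,d\Sigma_\lambda=\frac{(m-\lambda)_+^{1/\beta-1}}{\beta}F(s_*)
+\frac{\sin\pi\beta}{\pi}\int_0^\infty
\frac{p^\beta F(M^2+p)\,dp}{p^{2\beta}+2(\lambda-m)p^\beta\cos\pi\beta+(\lambda-m)^2},
\end{equation}
where $s_*=M^2-(m-\lambda)^{1/\beta}$, and the first term is absent if $\lambda\ge m$.

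\subsection{Potential wells}
Let $a>0$, $0<\theta\le1$, and let $\cK$ be an open set with $\cB_a\subset\cK\subset\cB_{a/\theta}$. Write
$\delta(x)=\dist(x,\partial\cK)$. We call $\cK$ a \emph{John well of type $(a,\theta)$} if every $x\in\cK$ can be
joined to the origin by a curve $\gamma$ in $\cK$, parametrized by arc length from $\gamma(0)=x$, such that
$\delta(\gamma(s))\ge\theta s$. We refer to $\gamma$ as the John curve of $x$. The well is \emph{smooth} if, in
addition, every $z\in\partial\cK$ lies on the boundary of two open balls of radius $a$, one contained in $\cK$ and
one disjoint from it.

The ball $\cB_a$ is smooth of type $(a,1)$, and every open convex set between $\cB_a$ and $\cB_{a/\theta}$ is a John
well of type $(a,\theta)$. Up to translation, every bounded Lipschitz domain is a John well and every bounded
$C^{1,1}$ domain is a smooth well.

We consider $H=L-v\one_\cK$ with $v>0$, and assume throughout that $\lambda_0=\inf\Spec H<0$. The potential is
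relatively compact and the resolvent of $L$ improves positivity. Hence $\lambda_0$ is a simple isolated eigenvalue
with a strictly positive eigenfunction $\varphi_0$ \cite[Sects.~XIII.4, XIII.12]{RS}, which we normalize by
$\|\varphi_0\|_2=1$. If $\cK=\cB_a$, then $\varphi_0$ is radial by uniqueness. From now on
\begin{equation*}
\lambda=|\lambda_0|\in(0,v],\qquad G=G_\lambda,\qquad \Sigma=\Sigma_\lambda .
\end{equation*}
We denote by $b=b_d/a^2$ the principal Dirichlet eigenvalue of $-\Delta$ in $\cB_a$, and by $\chi\ge0$ the
corresponding $L^2$-normalized eigenfunction, extended by zero.

\emph{Unless stated otherwise, the positive constants $c,C$ and the constants in $\asymp$ depend only on $d$ and
$\theta$.} Their values may change from line to line.

\section{Exit time estimates}
\subsection{Estimates on the exit from a ball}
We call a unimodal function $\nu\in L^1(\R^d)$ a \emph{standard kernel} if it vanishes outside $\cB_1$ and
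$\int|y|^2\nu(y)dy=1$. In this section $(Z_t)_{t\ge0}$ is the compound Poisson process whose L\'evy density is a
standard kernel $\nu$. No constant will depend on $\nu$. The generator is
$\cA u(x)=\int(u(x+y)-u(x))\nu(y)dy$, and for bounded Borel $u$ and $q\in\R$
\begin{equation}\label{dynkin}
e^{-qt}u(Z_t)+\int_0^te^{-qs}(q-\cA)u(Z_s)\,ds\quad\text{is a martingale.}
\end{equation}
Put $n=\int\nu$ and $\nu_*=\inf_{\cB_1}\nu$, so that $\nu_*\le C$, and let
\begin{equation*}
N(r)=\int_{|y|\ge r}\nu(y)\,dy,\qquad h(r)=\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(y)\,dy .
\end{equation*}
Both functions are continuous, non-increasing and bounded by $n$. The function $r^2h(r)$ is non-decreasing and equals
$1$ for $r\ge1$. Splitting the integral at $|y|=r$ we see that
\begin{equation}\label{h2r}
h(2r)\le\tfrac14h(r)+\tfrac34N(r).
\end{equation}
We write $\tau_\cD=\inf\{t\ge0:Z_t\notin\cD\}$ and $\sigma_r=\inf\{t\ge0:|Z_t-Z_0|\ge r\}$. The first part of the
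next lemma is a form of Pruitt's bounds \cite{P}.

\begin{lemma}\label{lem:ball}
The following hold for all $r,t>0$.
\begin{enumerate}
\item $\bP(\sigma_r\le t)\le th(r)$ and $\E[\sigma_r]\le13/h(r)$. The first bound remains true if all jumps above a
given length are removed from $Z$.
\item The radius $R=|Z_{\sigma_r}-Z_0|$ lies in $[r,r+1]$. Given $\sigma_r$ and $R$, for every point $z$ of the
sphere $\partial\cB_R(Z_0)$ and $0<\varepsilon\le1$ the conditional probability of
$Z_{\sigma_r}\in\cB_{\varepsilon R}(z)$ is at least $c\,\varepsilon^{d-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A jump of length at least $r$ occurs before time $t$ with probability at most $tN(r)$. The remaining jumps form a
martingale with second moment $tr^2(h(r)-N(r))$, so the maximal inequality gives the first bound. Next, a jump of
length at least $2r$ forces an exit, hence $N(2r)\E[\sigma_r]\le1$. Removing these jumps can only increase
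$\sigma_r$, and optional stopping for the resulting martingale gives $4r^2(h(2r)-N(2r))\E[\sigma_r]\le9r^2$. Thus
$h(2r)\E[\sigma_r]\le13/4$, and $h(r)\le4h(2r)$. Part (2) holds because the jumps have length at most $1$ and, by
invariance under $O(d)$, the conditional law of $Z_{\sigma_r}$ is uniform on the sphere.
\end{proof}

By Jensen's inequality, $\E[e^{-q\sigma_r}]\ge e^{-13q/h(r)}$ for $q\ge0$. Next we prove a weak Harnack inequality.
It uses the unimodality of the Green function of a ball with pole at the centre, as in \cite[Sect.~2]{GK}.

\begin{lemma}\label{lem:harnack}
Let $q,\varepsilon\ge0$, and let $u\ge0$ be a bounded Borel function on $\R^d$ with $\cA u\le qu+\varepsilon$ in
$\cB_3(x)$. Then $\int_{\cB_1(x)}u\le C_{d,q}\,(u(x)+\varepsilon)$.
\end{lemma}
\begin{proof}
Assume $x=0$, put $q'=q+1$, and let $U(dy)=\E^0\int_0^{\sigma_3}e^{-q't}\one_{\{Z_t\in dy\}}dt$. Since
$(q'-\cA)u\ge u-\varepsilon$ in $\cB_3$, \eqref{dynkin} gives $u(0)+\varepsilon\ge\int u\,dU$. Apart from an atom at
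$0$, the measure $U$ has the density $\sum_{k\ge1}(q'+n)^{-k-1}u_k$, where $u_1=\nu$ and
$u_{k+1}=\one_{\cB_3}(\nu*u_k)$. This density is unimodal. At time $\sigma_{3/2}$ we have $3/2\le|Z|\le5/2$, and after
it the process stays in $\cB_3\setminus\cB_1$ at least for a time distributed as $\sigma_{1/2}$. As $h(3/2)=4/9$ and
$h(1/2)\le4$, Lemma \ref{lem:ball} gives $U(\cB_3\setminus\cB_1)\ge c_{d,q}$. By unimodality the density is at least
$c_{d,q}/|\cB_3|$ on $\cB_1$.
\end{proof}

\subsection{Estimates on the survival probability in a John well}
Let $\cK$ be a John well of type $(10,\theta)$, and write $\tau=\tau_\cK$. For $q\ge1$ define
\begin{equation*}
\cR_qu(x)=\E^x\int_0^\tau e^{-qt}u(Z_t)\,dt,\qquad g=\cR_q\one_{\cB_{1/2}} .
\end{equation*}
The operator $\cR_q$ is symmetric on $L^2(\cK)$. We have $(q-\cA)g=\one_{\cB_{1/2}}$ in $\cK$, and for every stopping
time $T$
\begin{equation}\label{excessive}
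g(x)\ge\E^x[e^{-qT}g(Z_T);\,T<\tau].
\end{equation}

\begin{proposition}\label{prop:john}
Let $q\ge1$ and $0<t\le1$. With constants depending only on $d,\theta,q,t$, we have
\begin{equation*}
\bP^x(\tau>t)\asymp g(x)\quad\text{and}\quad\nu_*\,\E^x[\tau\wedge1]\le Cg(x),\qquad x\in\cK .
\end{equation*}
\end{proposition}
\begin{proof}
\emph{Step 1:} We show that $g\ge c$ on $\cB_6$. On $\cB_{1/4}$ this follows from Lemma \ref{lem:ball}(1), since
$h(1/4)\le16$. Lemma \ref{lem:harnack} extends a lower bound from $\cB_r$ to $\cB_{r+1/2}$ whenever
$1/4\le r\le6$, and we apply it twelve times.

\smallskip\noindent
\emph{Step 2:} We show that there is $\kappa=\kappa(d,\theta,q)>0$ such that
\begin{equation}\label{glower}
g(x)\ge c\,h(\delta(x))^{-\kappa},\qquad x\in\cK .
\end{equation}
Shift the parameter of the John curve of $x$ so that it runs through $[s_0,l]$, where $s_0=\delta(x)$. Then
$\delta(\gamma(s))\ge\max\{\theta(s-s_0),2s_0-s\}\ge\theta s/3$. In particular $l\le30/\theta^2$. Let
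$\eta=\theta^2/60$ and $\cD_s=\cB_{\eta s}(\gamma(s))$. For $s\ge s_0$ let $I(s)$ be the infimum of $g$ over
$\cB_6\cup\bigcup_{s\le s'\le l}\cD_{s'}$. The function $I$ is non-decreasing, $g(x)\ge I(s_0)$, and $I(s)\ge c$ for
$s>l$.

Start the process at $y\in\cD_s\setminus\cB_6$, and put $\sigma=\sigma_{2\eta s}$ and $R=|Z_\sigma-y|$. We have
$\cB_{2\eta s}(y)\subset\cK$ and $2\eta s\le1$, so $2\eta s\le R\le2<|y|$. Hence the curve meets $\partial\cB_R(y)$ at
a point $\gamma(s')$ with $s'\ge s+R-\eta s\ge R$. Since $\cD_{s'}\supset\cB_{\eta R}(\gamma(s'))$, Lemma
\ref{lem:ball}(2) and \eqref{excessive} give
\begin{equation}\label{onestep}
g(y)\ge c\,\E^y\big[e^{-q\sigma}I(s+R-\eta s)\big].
\end{equation}
As $h(2\eta s)\ge1$, this implies $g(y)\ge cI((1+\eta)s)$.

Now let $\hat s=\min\{r\ge s:N(r)\le h(s)/2\}$. We claim that also $g(y)\ge cI(\hat s)$. We may assume $\hat s>s$,
so that $N(\hat s)=h(s)/2$. Put $t_*=1/(2h(2\eta s))\le1/2$, and note that $t_*N(\hat s)\ge\eta^2$. Consider the
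event that a jump of length at least $\hat s$ occurs before time $t_*$, and that the process with all such jumps
removed stays in $\cB_{2\eta s}(y)$ up to time $t_*$. By independence and Lemma \ref{lem:ball}(1), its probability is
at least $\frac12(1-e^{-\eta^2})$. On this event $\sigma\le1/2$ and $R\ge\hat s-2\eta s$, so \eqref{onestep} proves
the claim.

Since $\hat s$ is non-decreasing in $s$, taking infima gives $I(s)\ge cI((1+\eta)s)$ and $I(s)\ge cI(\hat s)$ for
all $s\ge s_0$. Therefore $I(s)\ge cI(2\hat s)$. On the other hand, $h(2\hat s)\le\frac58h(s)$ by \eqref{h2r}. As
$h(l)\ge c$, the iteration $s\mapsto2\hat s$ started at $s_0$ passes $l$ after at most $C+C\log_+h(s_0)$ steps. Since
$h(s_0)\ge c$, this proves \eqref{glower}.

\smallskip\noindent
\emph{Step 3:} Let $E=\{x\in\cK:g(x)<\varepsilon\}$. We show that there is $\varepsilon_0=\varepsilon_0(d,\theta,q)>0$
such that for $\varepsilon\le\varepsilon_0$
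\begin{equation}\label{layer}
\bP^x(\tau_E>s)\le C\exp(-c\,s\,\varepsilon^{-1/\kappa}),\qquad x\in E,\ s>0 .
\end{equation}
Put $\rho=\sup_E\delta$. By \eqref{glower}, $h(\rho)\ge c\varepsilon^{-1/\kappa}$, so $r=2\rho/\theta\le1$ if
$\varepsilon_0$ is small. For $x\in E$ and $r\le R\le2$, the sphere $\partial\cB_R(x)$ meets the John curve of $x$ at
a point $z$ with $\delta(z)\ge\theta R$, and $\cB_{\theta R/2}(z)$ is disjoint from $E$. By Lemma \ref{lem:ball},
$\bP^x(\tau_E\le\sigma_r)\ge c$ and $\E[\sigma_r]\le C/h(\rho)$. Hence $\bP^x(\tau_E>C'/h(\rho))\le1-c/2$ for all
$x\in E$ and a suitable $C'$. The Markov property gives \eqref{layer}.

\smallskip\noindent
\emph{Step 4:} We use the parabolic box argument, see \cite{A}. Let
\begin{gather*}
u(s,x)=e^{-qs}\bP^x(\tau>s),\qquad E_k=\{x\in\cK:g(x)<2^{-k}\varepsilon_0\},\qquad t_k=\frac{tk}{k+1},\\
A_k=\sup\{u(s,x)/g(x):\ s\ge t_k,\ x\in\cK\setminus E_k\}.
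\end{gather*}
Then $A_0\le1/\varepsilon_0$. Let $x\in E_k\setminus E_{k+1}$, $s\ge t_{k+1}$, $T=\tau_{E_k}$ and
$\Delta_k=t_{k+1}-t_k$. The strong Markov property and \eqref{excessive} give
\begin{equation*}
u(s,x)\le\bP^x(T>\Delta_k)+\E^x[e^{-qT}u(s-T,Z_T);\,T\le\Delta_k,\,T<\tau]\le\bP^x(T>\Delta_k)+A_kg(x).
\end{equation*}
By \eqref{layer}, $A_{k+1}\le A_k+C2^k\exp(-c\,2^{k/\kappa}(k+2)^{-2})$, so $\sup_kA_k\le C$. Since $g>0$ in $\cK$,
we obtain $\bP^x(\tau>t)\le Cg(x)$. Conversely, $g(x)$ is at most the probability of entering $\cB_{1/2}$ before
$\tau$, and from $\cB_{1/2}$ the process survives for a unit time with probability at least $1-h(9)$. Thus
$g(x)\le2\bP^x(\tau>1)\le2\bP^x(\tau>t)$.

\smallskip\noindent
\emph{Step 5:} Let $T$ be the first entrance time into $\cK'=\{x\in\cK:\delta(x)>\theta/4\}$, and put
$w(x)=\E^x[e^{-qT};T<\tau]$. By \eqref{glower} and \eqref{excessive}, $w\le Cg$. For $y\in\cK\setminus\cK'$ take $z$
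on the John curve of $y$ with $|z-y|=1/2$. Then $\cB_{\theta/4}(z)\subset\cK'\cap\cB_1(y)$, so the process jumps from
$y$ into $\cK'$ at rate at least $c\nu_*$. By the compensation formula,
$\nu_*\E^x\int_0^{T\wedge\tau}e^{-qs}ds\le Cw(x)$. Also, $\E^x\int_{T\wedge\tau}^\tau e^{-qs}ds\le w(x)$ and
$\nu_*\le C$. Adding these bounds proves the second assertion.
\end{proof}

\subsection{Estimates on the survival probability in a smooth well}
We now show that in a smooth well the survival probability is of order $h(\delta(x))^{-1/2}$. Bounds of this form
were proved for half-lines in \cite{KMR} and, under regularity assumptions on the process, for $C^{1,1}$ sets in
\cite{BGR15}. Survival probabilities of unimodal processes are also treated in the recent preprint \cite{U}. We need
the bound for compound Poisson processes, with constants independent of the kernel, and give a direct proof. It adapts
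Sparre Andersen's identity \cite{SA} and the use of ladder times in \cite{KMR} to the radial part of $Z$.

Let $\be_q$ be an independent exponential time with rate $q$. For $|x|=r$ define
\begin{equation*}
p_q^+(r)=\bP^x\big(\max_{t\le\be_q}|Z_t|=r\big),\qquad p_q^-(r)=\bP^x\big(\min_{t\le\be_q}|Z_t|=r\big),\qquad
\pi_q=\sqrt{\frac q{q+n}} .
\end{equation*}

\begin{lemma}\label{lem:SA}
For all $q\ge1$ and $r\ge5$ we have $p_q^\pm(r)\asymp\pi_q$.
\end{lemma}
\begin{proof}
Let $(S_k)_{k\ge0}$ be the random walk with step density $\nu/n$, and put
$a_k(y)=\bP^y(|S_i|<|y|\text{ for }1\le i\le k)$. The process $Z$ makes $k$ jumps before $\be_q$ with probability
$(1-\zeta)\zeta^k$, where $1-\zeta=\pi_q^2$. Thus $p_q^+(|y|)=(1-\zeta)\sum_k\zeta^ka_k(y)$. The maximum of
$|S_0|,\dots,|S_k|$ is almost surely attained at a single index. We split the path there and reverse its first part,
using that the walk is reversible with respect to Lebesgue measure. This gives
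\begin{equation*}
\int_{\R^d}\bP^x\big(\max_{i\le k}|S_i|<5\big)dx=\sum_{i=0}^k\int_{\cB_5}a_i(y)a_{k-i}(y)\,dy .
\end{equation*}
We multiply by $(1-\zeta)^2\zeta^k$ and sum over $k$. Arguing in the same way with the minimum, we get
\begin{equation}\label{SA}
\begin{split}
\int_{\cB_5}p_q^+(|y|)^2dy&=\pi_q^2\int_{\R^d}\bP^x\big(\max_{t\le\be_q}|Z_t|<5\big)dx,\\
\int_{\cB_5}p_q^-(|y|)^2dy&=\pi_q^2\int_{\R^d}\bP^x\big(\min_{t\le\be_q}|Z_t|<5\big)dx .
\end{split}
\end{equation}
Let $Z^*=\max_{t\le\be_q}|Z_t-Z_0|$. By Lemma \ref{lem:ball}, $\bP(Z^*\ge2)\le h(2)/q\le1/4$, and the strong Markov
property gives $\bP(Z^*\ge3k)\le4^{-k}$. So the first integral on the right of \eqref{SA} is at least
$\frac34|\cB_3|$, and the second is at most $\E|\cB_{5+Z^*}|\le C$.

Fix a unit vector $e$. Then $p_q^+(r)$ is the probability that $Z$, started at $0$, stays in
$\overline{\cB_r(re)}$ up to time $\be_q$, and $p_q^-(r)$ is the probability that it avoids $\cB_r(-re)$ up to that
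time. Hence $p_q^+$ is non-decreasing, $p_q^-$ is non-increasing, and $p_q^+\le p_q^-$. For $r\ge5$ we conclude that
$c\pi_q\le p_q^+(5)\le p_q^+(r)\le p_q^-(r)\le p_q^-(5)\le C\pi_q$.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $\cK$ is a smooth well of type $(10,\theta)$, then $\bP^x(\tau>1)\asymp h(\delta(x))^{-1/2}$ for $x\in\cK$.
\end{proposition}
\begin{proof}
\emph{Step 1:} Let $\cD$ be either $\cB_{10}$ or $\{|x|>10\}$. Fix $0<r\le1$, and put $Q=2h(r)\in[2,2n]$ and
$\cD_r=\{x\in\cD:\dist(x,\partial\cD)\le r\}$. Let $0=T_0<T_1<\dots$ be the times at which $|Z|$ reaches a new strict
maximum if $\cD$ is the ball, and a new strict minimum otherwise. If $\tau_\cD$ is finite, it is one of these times.
Define
\begin{equation*}
U_q(x)=\E^x\big[\#\{k\ge0:T_k<\tau_\cD\wedge\be_q\}\big].
\end{equation*}
If $x\in\cD_r$, then $Z_{T_k}\in\cD_r$ whenever $T_k<\tau_\cD$. The event $\{\tau_\cD>\be_q\}$ is almost surely the
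disjoint union of the events $\{T_k<\tau_\cD,\ T_k<\be_q<T_{k+1}\}$. By the strong Markov property and Lemma
\ref{lem:SA},
\begin{equation}\label{ladder}
\bP^x(\tau_\cD>\be_q)\asymp\pi_qU_q(x),\qquad x\in\cD_r,\ q\ge1 .
\end{equation}
If $\dist(x,\partial\cD)=r$, then $\bP^x(\tau_\cD>\be_Q)\ge1-h(r)/Q=1/2$. Since $U_1\ge U_Q$, using \eqref{ladder}
twice gives
\begin{equation}\label{lowerD}
\bP^x(\tau_\cD>\be_1)\ge c\,\pi_1/\pi_Q\ge c\,h(r)^{-1/2}.
\end{equation}

For an upper bound let $x\in\cD_r$ and $2r\le R\le3$. The sphere $\partial\cB_R(x)$ contains a point at distance at
least $R/2$ from $\cD$. By Lemma \ref{lem:ball}, $\bP^x(\tau_\cD\le\be_Q)\ge c\,\E[e^{-Q\sigma_{2r}}]\ge c$. The
quantity $\overline U_q=\sup_{\cD_r}U_q$ is finite by \eqref{ladder}. We count separately the times $T_k$ before and
after an independent time $\be_Q$, and apply the strong Markov property at the first $T_k$ after $\be_Q$. This gives
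$\overline U_q\le\overline U_Q+(1-c)\overline U_q$. Hence $\overline U_q\le C\overline U_Q\le C/\pi_Q$. Since
$Q\le2n$,
\begin{equation}\label{upperD}
\bP^x(\tau_\cD>\be_q)\le C\,\pi_q/\pi_Q\le C\sqrt{q/h(r)},\qquad x\in\cD_r,\ q\ge1 .
\end{equation}

\smallskip\noindent
\emph{Step 2:} Let $x\in\cK$ and $r=\delta(x)\le1$. The two balls at a boundary point nearest to $x$ are tangent to
each other and to $\cB_r(x)$, so $x$ is at distance $r$ from the boundary of each. Comparing $\cK$ with the inner
ball and with the exterior of the outer ball, we see that \eqref{lowerD} and \eqref{upperD} hold with $\tau$ in place
of $\tau_\cD$. The choice $q=1/t$ gives $\bP^x(\tau>t)\le C(th(r))^{-1/2}$ for $t\le1$, which contains the upper bound.
It also gives
\begin{equation*}
c\,h(r)^{-1/2}\le\bP^x(\tau>\be_1)\le\int_0^t\bP^x(\tau>s)\,ds+\bP^x(\tau>t)\le C\sqrt{t/h(r)}+\bP^x(\tau>t).
\end{equation*}
For a small $t=t(d)$ we obtain $\bP^x(\tau>t)\ge c\,h(r)^{-1/2}$, and $\bP^x(\tau>t)\asymp\bP^x(\tau>1)$ by
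Proposition \ref{prop:john}. Finally, if $\delta(x)>1$, both sides of the claim are comparable to $1$ by
\eqref{glower} and Proposition \ref{prop:john}.
\end{proof}

\section{Basic properties of ground states}
\subsection{Resolvent representation}
In this section $L$ is given by \eqref{psi} and $\cK$ is a John well of type $(a,\theta)$. We use the
Birman--Schwinger principle in the following form.

\begin{lemma}\label{lem:BS}
The ground state is bounded and continuous, $\|\varphi_0\|_\infty=\sup_\cK\varphi_0$, and
\begin{equation}\label{BS}
\varphi_0(x)=v\int_\cK G(x-y)\varphi_0(y)\,dy,\qquad x\in\R^d .
\end{equation}
Moreover,
\begin{equation}\label{vbounds}
\langle\chi,G*\chi\rangle\le\frac1v\le\int_{\cB_{2a/\theta}}G,\qquad\text{and}\qquad v\int_{\cB_a}G\asymp1 .
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalue equation gives \eqref{BS} in $L^2$. Write $G=G'+G''$ with $v\|G'\|_1\le1/2$ and
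$G''\in L^1\cap L^\infty$. The operator $Tu=vG'*(\one_\cK u)$ has norm at most $1/2$ on both $L^2$ and $L^\infty$, and
$\varphi_0=\sum_{k\ge0}T^k(vG''*(\one_\cK\varphi_0))$. Thus $\varphi_0$ is bounded, and by \eqref{BS} it has a
continuous version. If $S$ is the first entrance time of $X$ into $\cK$, then \eqref{BS} and the strong Markov
property give $\varphi_0(x)=\E^x[e^{-\lambda S}\varphi_0(X_S);S<\infty]\le\sup_\cK\varphi_0$.

The inequality $H\ge\lambda_0$ means that $v\one_\cK\le L+\lambda$. Hence $\one_\cK(L+\lambda)^{-1/2}$ and its
adjoint have norm at most $v^{-1/2}$, which gives the first inequality in \eqref{vbounds}. The second follows by taking
the supremum over $\cK$ in \eqref{BS}. Since $\chi\ge ca^{-d/2}$ on $\cB_{a/2}$, the last statement follows from these
two and \eqref{doubling}.
\end{proof}

\subsection{Removal of the long jumps}
From now on $(Z_t)_{t\ge0}$ is the compound Poisson process with L\'evy density
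\begin{equation}\label{nu}
\nu(y)=\frac{(a/10)^2\,G(y)\one_{\cB_{a/10}}(y)}{\int_{\cB_{a/10}}|z|^2G(z)\,dz},
\end{equation}
and $\tau$ is its first exit time from $\cK$. A dilation of space preserves the class \eqref{psi} and the numbers
$v,\lambda,\theta$. So we may assume that $a=10$, and then $\nu$ is a standard kernel.

\begin{lemma}\label{lem:f}
Let $a=10$ and $f=\one_\cK\varphi_0/\|\varphi_0\|_\infty$. There is $C_1=C_1(d,\theta)$ such that
\begin{equation}\label{Af}
-C_1(f+\nu_*)\le\cA f\le C_1f\quad\text{in }\cK .
\end{equation}
Moreover, $\|f\|_1\ge c$.
\end{lemma}
\begin{proof}
Put $J=vG$ and $k(\rho)=\rho^{-2}\int_{\cB_\rho}|y|^2J(y)dy$. By \eqref{BS}, $f=J*f$ in $\cK$ and $f\le J*f$
everywhere. We have
$\langle\chi,\chi(\cdot+y)\rangle=1-\frac12\|\chi-\chi(\cdot+y)\|_2^2\ge1-\frac b2|y|^2$, and this scalar product is
non-negative. Hence \eqref{vbounds} gives
\begin{equation}\label{mass}
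\int_{\cB_\rho}J-1\le\frac b2\,\rho^2k(\rho),\qquad\rho>0 .
\end{equation}
Since $\nu=J\one_{\cB_1}/k(1)$, for $x\in\cK$ we have
\begin{equation*}
k(1)\cA f(x)=\Big(1-\int_{\cB_1}J\Big)f(x)-\int_{|y|\ge1}J(y)f(x+y)\,dy .
\end{equation*}
By unimodality the last integral lies between $0$ and $k(1)\nu_*|\cK|$. Taking the supremum over $\cK$ in $f=J*f$
therefore gives $1-\int_{\cB_1}J\le k(1)\nu_*|\cK|$. Together with \eqref{mass} for $\rho=1$ and $\nu_*\le C$, this
proves \eqref{Af}.

Next let $0<\rho\le1$. Denote by $\cA_\rho$ the generator associated with the standard kernel
$\rho^dJ(\rho w)\one_{\cB_1}(w)/k(\rho)$, and put $u(w)=1-f(\rho w)\ge0$. By unimodality,
$J(y)\le C\rho^{-d}k(\rho)$ for $|y|\ge\rho$. Using $f\le J*f$ and \eqref{mass}, we get at every point $x=\rho w$
\begin{equation*}
\cA_\rho u(w)\le\frac1{k(\rho)}\Big[\Big(\int_{\cB_\rho}J-1\Big)f(x)+\int_{|y|\ge\rho}J(y)f(x+y)\,dy\Big]
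\le\frac b2\rho^2+C\rho^{-d}\|f\|_1 .
\end{equation*}
Lemma \ref{lem:harnack} with $q=0$ yields
\begin{equation*}
|\cB_1|-\rho^{-d}\|f\|_1\le\int_{\cB_1(w)}u\le C\big(1-f(x)+\rho^2+\rho^{-d}\|f\|_1\big).
\end{equation*}
We let $f(x)$ tend to its supremum $1$ and choose $\rho=\rho(d)$ small. This gives $\|f\|_1\ge c$.
\end{proof}

\section{Local estimates}
\subsection{Uniform behaviour of the ground state}
We can now prove the main result. Define
\begin{equation*}
\fh(r)=\int_{\cB_a}\Big(1\wedge\frac{|y|^2}{r^2}\Big)G(y)\,dy,\quad r>0,\qquad\fh(0)=\int_{\cB_a}G(y)\,dy .
\end{equation*}

\begin{theorem}\label{th:main}
Let $L$ be given by \eqref{psi}, let $\cK$ be a John well of type $(a,\theta)$, and let $\varphi_0$ be the ground
state of $L-v\one_\cK$ at $\lambda_0<0$. Let $\tau$ be the first exit time from $\cK$ of the process defined by
\eqref{nu}. The following hold with constants depending only on $d$ and $\theta$.
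\begin{enumerate}
\item We have
\begin{equation*}
\frac{\varphi_0(x)}{\|\varphi_0\|_\infty}\asymp
\begin{cases}
\bP^x(\tau>1) & \text{if } x\in\cK\\
v\int_\cK G(x-y)\,\bP^y(\tau>1)\,dy & \text{if } x\notin\cK .
\end{cases}
\end{equation*}
\item We have $\|\varphi_0\|_\infty^{-2}\asymp v^2a^d\int_{\cB_a}G*G$.
\item If $\cK$ is smooth, then for all $x\in\overline\cK$ and $z\in\partial\cK$
\begin{equation*}
\varphi_0(x)\asymp\|\varphi_0\|_\infty\sqrt{\frac{\fh(a)}{\fh(\delta(x))}}\asymp
\frac{\varphi_0(z)}{\sqrt{v\,\fh(\delta(x))}} .
\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
Assume $a=10$, take $f$ and $C_1$ from Lemma \ref{lem:f}, and let $q=C_1+1$ and $g=\cR_q\one_{\cB_{1/2}}$.

\smallskip\noindent
\emph{Step 1:} We stop the martingale \eqref{dynkin}, with $u=f$ and with $-C_1$ in place of $q$, at $\tau\wedge1$.
Since $f$ vanishes outside $\cK$, \eqref{Af} and Proposition \ref{prop:john} give
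\begin{equation*}
f(x)\le e^{C_1}\big(\bP^x(\tau>1)+C_1\nu_*\E^x[\tau\wedge1]\big)\le Cg(x).
\end{equation*}

\noindent
\emph{Step 2:} By \eqref{Af}, $(q-\cA)f\ge f$ in $\cK$, so $f\ge\cR_qf$ by \eqref{dynkin}. Using Lemma \ref{lem:f},
Step 1 and the symmetry of $\cR_q$, we obtain
\begin{equation*}
c\le\frac{\|f\|_1^2}{|\cK|}\le\int f^2\le C\int fg=C\int_{\cB_{1/2}}\cR_qf\le C\int_{\cB_{1/2}}f .
\end{equation*}
Lemma \ref{lem:harnack} now shows that $f\ge c$ on $\cB_{1/2}$. Hence $f\ge\cR_qf\ge cg$. Thus
$f(x)\asymp g(x)\asymp\bP^x(\tau>1)$ in $\cK$, and \eqref{BS} completes the proof of (1).

\smallskip\noindent
\emph{Step 3:} By \eqref{BS}, $1=\|\varphi_0\|_2^2=v^2\|\varphi_0\|_\infty^2\langle f,G*G*f\rangle$. We have
$c\one_{\cB_{1/2}}\le f\le\one_{\cB_{10/\theta}}$, and $G*G$ is unimodal. So (2) follows from \eqref{doubling}.

\smallskip\noindent
\emph{Step 4:} The substitution $y=10y'$ and unimodality show that $\fh(r)$ is at most $10^{d+2}$ times the same
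integral taken over $\cB_1$. Hence $h(r)\asymp\fh(r)/\fh(10)$ for all $r>0$. Part (1) and Proposition
\ref{prop:smooth} give the first comparison in (3) for $x\in\cK$, and it extends to $\overline\cK$ by continuity. We
divide it by its value at $z$ and use $v\fh(0)\asymp1$ from \eqref{vbounds} to get the second comparison.
\end{proof}

\begin{remark}\label{rem:unimodal}
Part (1) implies $\varphi_0(0)\ge c\|\varphi_0\|_\infty$. This fails if the L\'evy measure is only assumed to be
isotropic. Take $d=1$, $\cK=(-1,1)$, $v>1$ and $\psi(\xi)=\varepsilon\xi^2+1-\cos(3\xi/2)$, and let
$\varepsilon\to0$. Testing with the sum of a smooth bump in $(\frac12,1)$ and its translate by $-\frac32$ gives
$v-\lambda\le3/4$ for small $\varepsilon$. The function $\varphi=\varphi_0/\|\varphi_0\|_\infty$ then satisfies
$-\varepsilon\varphi''+v\varphi\le1$ for $|x|>1$, so $\varphi\le1/v+o(1)$ for $|x|\ge5/4$ by the maximum principle.
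For $|x|<1/4$ it follows that $-\varepsilon\varphi''+\varphi/4\le1/v+o(1)$. Thus $\varphi(0)\le4/v+o(1)$, and $v$ can
be arbitrarily large.
\end{remark}

\subsection{Complete Bernstein functions of the Laplacian}
Let $L=\Phi(-\Delta)$ with an unbounded complete Bernstein function $\Phi$ such that $\Phi(0)=0$. By Jensen's
inequality in Fourier space,
\begin{equation}\label{jensen}
\langle\chi,Y_s*\chi\rangle\ge\frac1{s+b}.
\end{equation}
Integrating with respect to $\Sigma$ and using \eqref{vbounds}, we get
\begin{equation}\label{mu}
0\le v-\lambda\le\Phi(b).
\end{equation}
Since $\Phi$ is strictly increasing, we can define the non-decreasing function
\begin{equation}\label{W}
W(r)=\Big(1-\frac v{\lambda+\Phi(b+r^{-2})}\Big)^{-1/2},\quad r>0,\qquad W(0)=1 .
\end{equation}

\begin{lemma}\label{lem:W}
For $0\le r\le a/\theta$ we have $v\,\fh(r)\asymp W(r)^{-2}$.
\end{lemma}
\begin{proof}
By scaling and continuity we may assume that $a=1$ and $r>0$. Put
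\begin{equation*}
\underline A_s=\langle\chi,Y_s*\chi\rangle,\qquad\overline A_s=\int_{\cB_{2/\theta}}Y_s,\qquad
\fh_s=\int_{\cB_1}\Big(1\wedge\frac{|y|^2}{r^2}\Big)Y_s(y)\,dy .
\end{equation*}
By \eqref{vbounds}, $\int\underline A_s\Sigma(ds)\le1/v\le\int\overline A_s\Sigma(ds)$. In view of \eqref{stieltjes},
it suffices to prove that for all $s>0$
\begin{equation}\label{eachs}
c\Big(\overline A_s-\frac1{s+b+r^{-2}}\Big)\le\fh_s\le C\Big(\underline A_s-\frac1{s+b+r^{-2}}\Big).
\end{equation}

Let $s\ge1$. Since $Y_s(y)=s^{d/2-1}Y_1(\sqrt s\,y)$ and $Y_1$ has a finite second moment, we have
$\fh_s\asymp s^{-1}(1+sr^2)^{-1}$. Moreover, $1/(s+b)\le\underline A_s\le\overline A_s\le1/s$. Hence both brackets in
\eqref{eachs} lie between
\begin{equation*}
\frac1{(s+b)(1+(s+b)r^2)}\qquad\text{and}\qquad\frac{1+br^2}{s(1+(s+b)r^2)},
\end{equation*}
and both of these are comparable to $s^{-1}(1+sr^2)^{-1}$.

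Let $s\le1$. By \eqref{yukawa}, $Y_s(y)\le C|y|^{1-d}\inf_{\cB_1}Y_s$ in $\cB_1$, so $\fh_s\asymp\int_{\cB_1}Y_s$. By
\eqref{doubling}, this is comparable to both $\underline A_s$ and $\overline A_s$. Finally, \eqref{jensen} and
$r\le1/\theta$ give
$\frac1{s+b+r^{-2}}\le\frac{1+b}{1+b+\theta^2}\,\underline A_s$. So \eqref{eachs} holds in this case too.
\end{proof}

For $|x|\ge a$ and $s>0$ put
\begin{equation}\label{F}
F_x(s)=\frac{a^d\,e^{a\sqrt s}\,Y_s(x)}{(1+a\sqrt s)^{(d+1)/2}}\;W\Big(\frac a{1+a\sqrt s}\Big).
\end{equation}

\begin{theorem}\label{th:CBF}
Let $\Phi$ be an unbounded complete Bernstein function with $\Phi(0)=0$, and let $\varphi_0$ be the ground state of
$\Phi(-\Delta)-v\one_\cK$ at $\lambda_0<0$.
\begin{enumerate}
\item If $\cK$ is smooth of type $(a,\theta)$, then for all $x\in\overline\cK$ and $z\in\partial\cK$ we have
$\varphi_0(x)\asymp\varphi_0(z)W(\delta(x))$ and $\|\varphi_0\|_\infty\asymp\varphi_0(z)W(a)$, with constants
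depending only on $d$ and $\theta$.
\item If $\cK=\cB_a$, then with constants depending only on $d$
\begin{equation*}
\frac{\varphi_0(x)}{\varphi_0(\ba)}\asymp
\begin{cases}
W(a-|x|) & \text{if } |x|\le a\\
v\int F_x(s)\,\Sigma(ds) & \text{if } |x|\ge a .
\end{cases}
\end{equation*}
\end{enumerate}
In particular, this holds for $H_{m,\alpha}$ for all $m\ge0$ and $0<\alpha<2$, with $\Sigma$ given by \eqref{Sigma}.
\end{theorem}
\begin{proof}
Part (1) and the first line of (2) follow from Theorem \ref{th:main}(3) and Lemma \ref{lem:W}. Since $r^2\fh(r)$ is
non-decreasing, the lemma also gives
\begin{equation}\label{Wgrowth}
W(r)\le C(1+r/r')\,W(r'),\qquad0<r,r'\le a .
\end{equation}

Let $|x|\ge a$. The function $y\mapsto Y_s(x-y)$ solves $\Delta u=su$ in $\cB_a$. Its mean over the sphere of radius
$\rho<a$ is therefore $Y_s(x)\mathcal I(\rho\sqrt s)$, where $\mathcal I(t)\asymp e^t(1+t)^{-(d-1)/2}$ is the mean of
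$e^{ty_1}$ over the unit sphere. As $\varphi_0$ is radial, \eqref{BS}, \eqref{stieltjes} and part (1) give
\begin{equation*}
\frac{\varphi_0(x)}{\varphi_0(\ba)}\asymp v\int Y_s(x)\,e^{a\sqrt s}
\int_0^aW(r)e^{-r\sqrt s}\frac{(a-r)^{d-1}}{(1+(a-r)\sqrt s)^{(d-1)/2}}\,dr\,\Sigma(ds).
\end{equation*}
The fraction is non-increasing in $r$, and for $r\le a/2$ it is comparable to its value at $r=0$. Put
$\ell=a/(1+a\sqrt s)$. Then $e^{-r\sqrt s}\le e^{1-r/\ell}$ for $r\le a$, so \eqref{Wgrowth} gives
$\int_0^aW(r)e^{-r\sqrt s}dr\le C\ell W(\ell)$. The interval $[\ell/4,\ell/2]$ gives the matching lower bound. Thus
the inner integral is comparable to $\ell W(\ell)\,a^{d-1}(1+a\sqrt s)^{-(d-1)/2}$, as claimed.
\end{proof}

\begin{remark}
For $\Phi(z)=z$, \eqref{mu} gives $W(r)\asymp1+\sqrt v\,r$, and $\Sigma$ is the unit mass at $\lambda$. For $d=1$ the
theorem then agrees with the classical ground state, which is a multiple of $\cos(\sqrt{v-\lambda}\,x)$ in the well and
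of $e^{-\sqrt\lambda|x|}$ outside.
\end{remark}

\subsection{Closed forms for the massive and massless relativistic operators}
\emph{In this subsection the constants may also depend on $\alpha$.} Recall that $\beta=\alpha/2$ and
$M=m^{1/\alpha}$. For $|x|\ge a$ write $\delta=|x|-a$ and define
\begin{equation*}
\omega=(m+\lambda)^{2/\alpha},\qquad
p_x=\min\Big\{\frac1{a^2}+\omega,\ \frac1{\delta^2}+\frac M\delta\Big\},\qquad
\vartheta_x=1+\int_{1\wedge(|x|\sqrt\omega)}^1u^{d-\alpha-1}du ,
\end{equation*}
where $p_x=a^{-2}+\omega$ if $\delta=0$. Note that $\vartheta_x\asymp1$ unless $d=1\le\alpha$.

\begin{theorem}\label{th:rel}
Let $\varphi_0$ be the ground state of $H_{m,\alpha}$ with $\cK=\cB_a$. With constants depending only on $d$ and
$\alpha$, we have $W(r)\asymp\big(1+vr^\alpha+vM^{2-\alpha}r^2\big)^{1/2}$ for $0\le r\le a$, and
\begin{equation*}
\frac{\varphi_0(x)}{\varphi_0(\ba)}\asymp
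\begin{cases}
\big(1+v(a-|x|)^\alpha+vM^{2-\alpha}(a-|x|)^2\big)^{1/2} & \text{if } |x|\le a\\[2mm]
v\,(m-\lambda)_+^{2/\alpha-1}F_x(s_*)+
\dfrac{v\,\vartheta_x\,p_x^{1+\beta}}{(p_x^\beta+|\lambda-m|)^2}\,F_x(M^2+p_x) & \text{if } |x|\ge a .
\end{cases}
\end{equation*}
\end{theorem}
\begin{proof}
\emph{Step 1:} Let $\Phi=\Phi_{m,\alpha}$. We have $W(r)^2=1+v/(\Phi(b+r^{-2})-(v-\lambda))$. By \eqref{mu} and
concavity, the denominator lies between $r^{-2}\Phi'(b+r^{-2})$ and $\Phi(b+r^{-2})$. Since
$z\Phi'(z)\ge\beta\Phi(z)$ and $br^2\le C$, it is comparable to
$\Phi(r^{-2})\asymp(r^\alpha+M^{2-\alpha}r^2)^{-1}$. This proves the estimate on $W$ and the case $|x|\le a$.

\smallskip\noindent
\emph{Step 2:} Let $|x|\ge a$. We apply Theorem \ref{th:CBF}(2). The atom in \eqref{Sigma} gives the first term. Since
$|\cos\pi\beta|<1$, the integral in \eqref{Sigma} with $F=F_x$ is comparable to
$e^{-M\delta}\int_0^\infty I(p)e^{-E(p)}dp/p$, where
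\begin{equation*}
I(p)=\frac{p^{1+\beta}}{(p^\beta+|\lambda-m|)^2}\,e^{\delta\sqrt{M^2+p}}F_x(M^2+p),\qquad
E(p)=\delta\big(\sqrt{M^2+p}-M\big).
\end{equation*}
By \eqref{yukawa} and \eqref{Wgrowth}, $I(p')\asymp I(p)$ whenever $p\le p'\le2p$. Let $p_1=\delta^{-2}+M/\delta$,
with $p_1=\infty$ if $\delta=0$. For $\delta>0$ we have $1/2\le E(p_1)\le1$, and $E(p)/\sqrt p$ is non-decreasing.
Thus $E\le1$ on $(0,p_1]$, and $E(p)\ge\frac12\sqrt{p/p_1}$ for $p\ge p_1$. It follows that
$\int_0^\infty Ie^{-E}dp/p\asymp\int_0^{p_1}I\,dp/p$. Since $E(p_x)\le1$, it remains to show that
\begin{equation}\label{peak}
\int_0^{p_1}I(p)\,\frac{dp}p\asymp\vartheta_x\,I(p_x).
\end{equation}

\noindent
\emph{Step 3:} If $M^2\le p\le p_1$, then $\delta\sqrt p\le2$ and $p^\beta+|\lambda-m|\asymp(p+\omega)^\beta$. We
divide $(0,p_1]$ into three ranges, some of which may be empty.
\begin{enumerate}
\item[(a)] If $p\le M^2$, then $I(p)\asymp e^{M\delta}F_x(M^2)\,p^{1+\beta}(p^\beta+|\lambda-m|)^{-2}$.
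\item[(b)] If $M^2\le p\le a^{-2}$, then $|x|\sqrt p\le3$ and
$I(p)\asymp a^dW(a)\,Y_p(x)\,p^{1+\beta}(p+\omega)^{-2\beta}$.
\item[(c)] If $p\ge M^2\vee a^{-2}$, then $I(p)\asymp p^{\beta/2}(p+\omega)^{-3\beta/2}$.
\end{enumerate}
To see (c), note that $|x|\le3a$ in this range. So \eqref{yukawa} and Step 1 give
$e^{\delta\sqrt{M^2+p}}F_x(M^2+p)\asymp p^{-1}(1+vp^{-\beta})^{1/2}$. Moreover $p^\beta+v\asymp(p+\omega)^\beta$,
because $\lambda\le v\le\lambda+b^\beta$ by \eqref{mu}.

Put $P=a^{-2}+\omega$, so that $p_x=P\wedge p_1$. If $P<p_1$, then $I(p)\asymp p^{-\beta}$ on $[P,p_1]$ by (c). Hence
the range $p\ge p_x$ contributes at most $CI(p_x)$ to \eqref{peak}.

Suppose $d>\alpha$. Then there is $\epsilon=\epsilon(d,\alpha)>0$ such that $I(p)\le C(p/p')^\epsilon I(p')$ for
$p\le p'\le p_x$. Indeed, in (a) we can take the exponent $1-\beta$. In (b), by \eqref{yukawa}, we can take
$(1-\beta)/2$ if $d\ge2$ and $1/2-\beta$ if $d=1$. In (c) we have $p+\omega\asymp P$ for $p\le P$, and can take
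$\beta/2$. This proves \eqref{peak}.

Suppose $d=1\le\alpha$. The same power bound holds except on the part of (b) where $p\ge\omega$. If
$\omega|x|^2\ge1$, this part is contained in $[\omega,9\omega]$ and $\vartheta_x=1$, so nothing changes. If
$\omega|x|^2<1$, then $p_x\asymp|x|^{-2}$, and $I(p)\asymp I(p_x)(p|x|^2)^{(1-\alpha)/2}$ for
$\omega\le p\le|x|^{-2}$. The range $p\le\omega$ contributes a quantity comparable to $I(\omega)$. The substitution
$u=|x|\sqrt p$ now gives \eqref{peak}.
\end{proof}

In the massless case the result takes a simple form, which shows a boundary layer of width $v^{-1/\alpha}$ on both
sides of the edge of the well.

\begin{corollary}\label{cor:massless}
Let $m=0$ and $\cK=\cB_a$, and suppose that $d>\alpha$ or $\lambda a^\alpha\ge1$. With constants depending only on $d$
and $\alpha$, we have $v\asymp a^{-\alpha}+\lambda$ and
\begin{equation*}
\frac{\varphi_0(x)}{\varphi_0(\ba)}\asymp
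\begin{cases}
\big(1+v(a-|x|)^\alpha\big)^{1/2} & \text{if } |x|\le a\\
\big(1+v(|x|-a)^\alpha\big)^{-1/2} & \text{if } a\le|x|\le2a\\
(va^\alpha)^{3/2}\,(a/|x|)^{d-\alpha}\,(1+\lambda|x|^\alpha)^{-2} & \text{if } |x|\ge2a .
\end{cases}
\end{equation*}
\end{corollary}
\begin{proof}
Here $\vartheta_x\asymp1$, so outside the well the ratio is comparable to $vI(p_x)$. At $|x|=a$, (c) gives
$1\asymp vP^{-\beta}$, which is the first claim. For $\delta\le a$, (c) then gives
$vI(p_x)\asymp(p_x/P)^{\beta/2}\asymp(1+v\delta^\alpha)^{-1/2}$. For $\delta\ge a$ we use (b) with
$p_x\asymp|x|^{-2}$ and $W(a)^2\asymp va^\alpha$.
\end{proof}

\begin{remark}
Fix all parameters, with $m>0$, and let $|x|\to\infty$. Then $p_x\asymp1/|x|$, and Theorem \ref{th:rel} shows that
$\varphi_0$ decays like the L\'evy density $|x|^{-(d+\alpha+1)/2}e^{-M|x|}$ exactly when $\lambda>m$. This agrees with
the transition found in \cite{CMS,KSS}. For $m>0$ this restriction is also needed in the exterior estimate of
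\cite[Cor.~5.1]{AL}. What Theorem \ref{th:rel} adds is that one formula holds uniformly through the transition.
\end{remark}

\subsection{Deep wells}
Let $\lambda_a$ be the principal Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ in $\cB_a$. As in \eqref{ALest},
$\tau_a$ and $T_a$ are the exit and entrance times of $\cB_a$ for $X$.

\begin{proposition}\label{prop:deep}
Let $m=0$, $a=1$ and $\cK=\cB_1$. For all sufficiently large $v$, with constants depending only on $d$ and $\alpha$,
\begin{equation*}
\lambda_a-(v+\lambda_0)\asymp e_\alpha(v):=
\begin{cases}
v^{-1} & \text{if } \alpha<1\\
v^{-1}\log v & \text{if } \alpha=1\\
v^{-1/\alpha} & \text{if } \alpha>1 .
\end{cases}
\end{equation*}
Moreover,
\begin{equation*}
\frac{\varphi_0(\ba)\,\E^0[e^{(v-\lambda)\tau_a}]}{\varphi_0(0)}\asymp\frac1{\sqrt v\,e_\alpha(v)},\qquad
\frac{\varphi_0(2\ba)}{\varphi_0(\ba)\,\E^{2\ba}[e^{-\lambda T_a}]}\ge c\sqrt v .
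\end{equation*}
Both ratios tend to infinity, so neither line of \eqref{ALest} holds with constants independent of $v$.
\end{proposition}
\begin{proof}
The number $\mu(v)=v+\lambda_0$ is the lowest eigenvalue of $(-\Delta)^{\alpha/2}+v\one_{\{|x|\ge1\}}$. It increases
to $\lambda_a$, since as $v\to\infty$ the ground states stay bounded in $H^{\alpha/2}$, their mass outside $\cB_1$
tends to zero, and Rellich's theorem applies. By \eqref{mu}, $\lambda\asymp v$ for large $v$. The Feynman--Hellmann
formula and Corollary \ref{cor:massless} give
\begin{equation*}
\mu'(v)=\frac{\int_{|x|>1}\varphi_0^2}{\int\varphi_0^2}\asymp\frac1v\int_0^1\frac{dr}{1+vr^\alpha}\asymp
\frac{e_\alpha(v)}v .
\end{equation*}
Integration over $(v,\infty)$ proves the first claim. By \cite[Th.~3.1]{AL},
$\E^0[e^{u\tau_a}]-1\asymp u/(\lambda_a-u)$ for $0\le u<\lambda_a$, with constants independent of $u$. Also,
$\bP^{2\ba}(T_a\le t)\le Ct$ as in Lemma \ref{lem:ball}(1), so $\E^{2\ba}[e^{-\lambda T_a}]\le C/\lambda$. Finally,
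Corollary \ref{cor:massless} gives $\varphi_0(0)\asymp\sqrt v\,\varphi_0(\ba)\asymp v\,\varphi_0(2\ba)$.
\end{proof}

\subsection{Moment estimates near the critical coupling}
Let $\cK=\cB_a$, and put $\gamma=\alpha$ if $m=0$ and $\gamma=2$ if $m>0$. The process $X$ is transient exactly when
$d>\gamma$. In that case $\int_{\cB_{2a}}G_\lambda$ stays bounded as $\lambda\to0$, so \eqref{vbounds} shows that
$v^*=\inf\{v:\lambda_0<0\}$ is positive. By continuity, $\lambda\to0$ as $v\downarrow v^*$. Following \cite{AL}, put
$\Lambda_p(\varphi_0)=(\int|x|^p\varphi_0^2(x)dx)^{1/p}$. For classical Schr\"odinger operators the threshold
behaviour of the eigenvalue was determined by Klaus and Simon \cite{KS}.

\begin{proposition}\label{prop:moments}
Let $d>\gamma$ and $p>0$, with $p<d+2\alpha$ if $m=0$. As $\varepsilon=v-v^*\downarrow0$, with constants depending on
$d,m,\alpha,a,p$,
\begin{equation*}
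\Lambda_p(\varphi_0)\asymp
\begin{cases}
\varepsilon^{-1/(d-\gamma)} & \text{if } d<2\gamma\\
\varepsilon^{-1/\gamma}\,|\log\varepsilon|^{1/\gamma-1/p} & \text{if } d=2\gamma\\
\varepsilon^{-(p+2\gamma-d)/(p\gamma)} & \text{if } 2\gamma<d<2\gamma+p\\
|\log\varepsilon|^{1/p} & \text{if } d=2\gamma+p\\
1 & \text{if } d>2\gamma+p .
\end{cases}
\end{equation*}
\end{proposition}
\begin{proof}
Let $\lambda$ be small, so that $v\asymp1$, and put $R=\lambda^{-1/\gamma}$. By Theorem \ref{th:rel},
$\varphi_0\asymp\varphi_0(\ba)$ in $\cB_a$. Now let $|x|\ge a$. If $m=0$, Corollary \ref{cor:massless} gives
$\varphi_0(x)\asymp\varphi_0(\ba)|x|^{\alpha-d}(1+|x|/R)^{-2\alpha}$. If $m>0$, the first term in Theorem
\ref{th:rel} is comparable to $Y_{s_*}(x)$, and the second is at most $CY_{M^2}(x)\le CY_{s_*}(x)$. Thus
$\varphi_0(x)\asymp\varphi_0(\ba)Y_{s_*}(x)$, where $s_*\asymp R^{-2}$. In both cases, for $k=0$ and $k=p$,
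\begin{equation}\label{moments}
\int|x|^k\varphi_0^2(x)\,dx\asymp\varphi_0(\ba)^2N_k(R),\qquad N_k(R)=\int_1^Rr^{k+2\gamma-d-1}dr .
\end{equation}
Hence $\Lambda_p(\varphi_0)^p\asymp N_p(R)/N_0(R)$. By the Feynman--Hellmann formula and \eqref{moments},
$d\lambda/dv=\int_{\cB_a}\varphi_0^2\asymp1/N_0(R)$, and so $\varepsilon\asymp\int_0^\lambda N_0(s^{-1/\gamma})ds$.
This is comparable to $\lambda^{(d-\gamma)/\gamma}$, $\lambda|\log\lambda|$ or $\lambda$ according as $d<2\gamma$,
$d=2\gamma$ or $d>2\gamma$. Solving for $R$ and substituting in $N_p(R)/N_0(R)$ gives the result.
\end{proof}

\end{document}
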